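\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}[1]{\ ({\rm mod}\ #1)}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}

\begin{document}

\begin{center}
{\Large\bf Short proofs for optimal optical orthogonal signature pattern codes with weight three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:}
Pan, Feng, Wang and Wang bounded the size of an $(m,n,3,\lambda_a,1)$ optical orthogonal signature pattern code with $\lambda_a\in\{2,3\}$, and showed that their bound is attained when $m,n\equiv2\md4$. This paper gives short, self-contained proofs of both theorems, including all exceptional cases. The bound comes from weighting differences taken up to sign. The optimal codes come from a single construction based on K\"onig's edge-colouring theorem, which needs no Steiner triple systems and no tables of small codes.

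\section{Introduction}

Optical orthogonal signature pattern codes are used to transmit images in optical code division multiple access networks (cf. \cite{Kit,YK}). Identify an $m\times n$ $(0,1)$-matrix with its support in $A=\Z_m\times\Z_n$. An $(m,n,k,\lambda_a,\lambda_c)$ {\em optical orthogonal signature pattern code} (OOSPC) is then a set $\cal F$ of $k$-subsets of $A$, called {\em codewords}, such that
\begin{enumerate}
\item[(1)] $|X\cap(X+s)|\leq\lambda_a$ whenever $X\in\cal F$ and $s\in A\setminus\{0\}$;
\item[(2)] $|X\cap(Y+s)|\leq\lambda_c$ whenever $X,Y\in\cal F$ are distinct and $s\in A$.
\end{enumerate}
The maximum of $|{\cal F}|$ is written $\Theta(m,n,k,\lambda_a,\lambda_c)$, and a code attaining it is {\em optimal}.

We consider $k=3$ and $\lambda_c=1$. Pan and Chang \cite{PC} settled the case $\lambda_a=1$, and Sawa and Kageyama \cite{SK} showed that $\Theta(m,n,3,2,1)\leq mn/4$. From now on let $\lambda_a\in\{2,3\}$ and $v=mn$. Put $\omega=0$ if $\lambda_a=2$. If $\lambda_a=3$, let $\omega\in\{0,1,4\}$ be the number of subgroups of order $3$ in $A$. The next two theorems are the main results of Pan, Feng, Wang and Wang \cite{PFWW}.

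\begin{Theorem}\label{main1}{\rm\cite{PFWW}}
In each row below, the number is an upper bound on $\Theta(m,n,3,\lambda_a,1)$ under the condition beside it.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
{\rm (B1)}&\lfloor(v+2\omega)/4\rfloor,& v\not\equiv0\md4;\\
{\rm (B2)}&\lfloor(5v+4+8\omega)/24\rfloor,& v\equiv4\md8,\ \gcd(m,n,2)=2;\\
{\rm (B3)}&\lfloor(5v+8+8\omega)/24\rfloor,& v\equiv8\md{16},\ \gcd(m,n,2)=2;\\
{\rm (B4)}&\lfloor(7v+16\omega)/32\rfloor,& v\equiv0\md8,\ \gcd(m,n,2)=1;\\
{\rm (B5)}&\lfloor(7v+4+16\omega)/32\rfloor,& v\equiv4\md8,\ \gcd(m,n,2)=1;\\
{\rm (B6)}&\lfloor(13v+40+32\omega)/64\rfloor,& v\equiv8\md{16},\ \gcd(m,n,2)=2;\\
{\rm (B7)}&\lfloor(13v+32+32\omega)/64\rfloor,& v\equiv0\md{32},\ \gcd(m,n,2)=2,\ \mbox{or}\\
&& v\equiv16\md{32},\ \gcd(m,n,4)=2;\\
{\rm (B8)}&\lfloor(13v+48+32\omega)/64\rfloor,& v\equiv16\md{32},\ \gcd(m,n,4)=4;\\
{\rm (B9)}&(13v-16)/64,& v\equiv144\md{192},\ \gcd(m,n,4)=4,\ \lambda_a=2;\\
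{\rm (B10)}&(13v-32)/64,& v\equiv32\md{64},\ \gcd(m,n,8)=4,\ \lambda_a=2;\\
{\rm (B11)}&1,& \{m,n\}=\{2,4\};\\
{\rm (B12)}&7+\omega/2,& \{m,n\}=\{3,12\}.
\end{array}
$$
\end{Theorem}

In \cite{PFWW} the twelve conditions are narrowed so as to be disjoint; for instance, (B3) is stated only for six pairs $(m,n)$ with $\lambda_a=3$. We prove every row as it stands above.

\begin{Theorem}\label{main2}{\rm\cite{PFWW}}
If $m,n\equiv2\md4$, then
$$\Theta(m,n,3,\lambda_a,1)=\left\lfloor\frac{5v+4+8\omega}{24}\right\rfloor.$$
\end{Theorem}

The only earlier proofs that we know are those of \cite{PFWW}. There, Theorem \ref{main1} is obtained by sorting codewords into five types, refining two of the types by congruences on coordinates, and combining linear inequalities among the resulting counts. Theorem \ref{main2} rests on the existence of cyclic Steiner triple systems, results of \cite{PC}, three recursive constructions, two explicit infinite families and several small codes.

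In Section \ref{pre} we take differences up to sign. This leaves three types of codewords, and involutions need no types of their own. Section \ref{upper} proves Theorem \ref{main1} by a direct count and one weight function. Counting odd, singly even and doubly even differences is the method of Jimbo et al. \cite{JMJTT} for cyclic groups and of \cite{PFWW}, and unless $4$ divides both $m$ and $n$ our inequalities condense those of \cite{PFWW}. When $4$ divides both, we use different weights, symmetric in the two coordinates, from which (B9) and (B10) follow quickly.

Section \ref{con} contains the main new step. The doubling construction of \cite{PFWW} starts from a code in which every difference occurs at most once. We keep the shapes of its codewords, but start from zero-sum triples in which each element, up to sign, may occur twice, and we separate the repeated occurrences by an edge-colouring. Such triples are easy to write down, and Section \ref{exact} does so to prove Theorem \ref{main2}. Section \ref{end} comments on a conjecture in \cite{PFWW}.

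\section{Preliminaries}\label{pre}

\subsection{Description by difference classes}

The {\em class} of an element $a$ of an abelian group is $[a]=\{a,-a\}$. A {\em zero-sum triple} is a triple of elements, not necessarily distinct, with sum $0$. A $3$-subset $X=\{x,y,z\}$ of $A$ gives the zero-sum triple $(y-x,z-y,x-z)$ of nonzero elements. Conversely, every zero-sum triple $(a_1,a_2,a_3)$ of nonzero elements arises from $X=\{0,a_1,a_1+a_2\}$. Put
$$D(X)=\{[a_1],[a_2],[a_3]\}.$$
We say that $X$ {\em uses} these classes, and that $X$ has {\em Type $i$} if $|D(X)|=i$. Condition (2) with $\lambda_c=1$ says exactly that no class is used by two codewords.

If $[a_1]=[a_2]$, then $a_1=a_2$, since $a_3\neq0$. Hence
\begin{equation}\label{pair}
D(X)=\{[a],[2a]\}\ \mbox{ for some $a$ with $2a\neq0$, if $X$ has Type 1 or 2.}
\end{equation}
Type 1 occurs exactly when $3a=0$, that is, when $X$ is a coset of a subgroup of order $3$. These cosets are the only $3$-subsets fixed by a nonzero translation. Thus Condition (1) forbids precisely Type 1 when $\lambda_a=2$, and is vacuous when $\lambda_a=3$.

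\subsection{Notation and a basic proposition}

For $B\subseteq A$ write $kB=\{kb:b\in B\}$. If $B=-B$, let $\iota(B)$ be the number of involutions in $B$, and let $c(B)$ be the number of nonzero classes in $B$. Then
\begin{equation}\label{count}
c(B)=\tfrac12\big(|B\setminus\{0\}|+\iota(B)\big).
\end{equation}
Note that every element of order $3$ lies in $4A$.

\begin{Proposition}\label{konig}{\rm (K\"onig \cite{Kon})}
The edges of a finite bipartite multigraph of maximum degree at most $3$ can be coloured with $1,2,3$ so that edges with a common end have different colours.
\end{Proposition}

\proof We recall the usual argument. Colour the edges one at a time. For the next edge $xy$, some colour $\alpha$ is missing at $x$ and some colour $\beta$ is missing at $y$. If $\alpha$ is present at $y$, exchange $\alpha$ and $\beta$ on the maximal path from $y$ in these two colours. This path enters the side of $x$ only along edges of colour $\alpha$, so it avoids $x$. Now give $xy$ the colour $\alpha$. \qed

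\section{Upper bound on $\Theta(m,n,3,\lambda_a,1)$}\label{upper}

In this section $\cal F$ is an $(m,n,3,\lambda_a,1)$-OOSPC with $N$ codewords, of which $N_i$ have Type $i$. By Section \ref{pre}, $N_1\leq\omega$.

\subsection{General upper bound}

\begin{Lemma}\label{easy}
$2N\leq c(A)+\omega$ and $3N\leq c(A)+c(2A)+\omega$.
\end{Lemma}

\proof Counting used classes gives $N_1+2N_2+3N_3\leq c(A)$. Adding $N_1\leq\omega$ gives the first bound. For the second, also add $N_1+N_2\leq c(2A)$, which holds by \eqref{pair}. \qed

Now suppose that $4\mid m$. Put
$$E=\{a\in A:2a\in4A\},\qquad S=2A\setminus4A.$$
The subgroup $E$ contains $2A$ and all involutions. If $4\nmid n$, then $E=2\Z_m\times\Z_n$ has index $2$, and we set $p=1/4$. If $4\mid n$, then $E=2A$, and we set $p=1/3$. Give each nonzero class the {\em weight}
$$w([a])=\left\{\begin{array}{ll}
p,&\mbox{if }a\notin E;\\
1-p,&\mbox{if }a\in S;\\
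1/2,&\mbox{if }a\in E\setminus S.
\end{array}\right.$$
The weight $w(X)$ of a codeword will mean the total weight of $D(X)$. Call $X$ {\em tight} if $w(X)=1$. Let $W$ be the total weight of all nonzero classes, and $L$ that of the unused ones.

\begin{Lemma}\label{weight}
If $4\mid m$, then
\begin{equation}\label{slack}
W+\frac\omega2-N=L+\frac{\omega-N_1}{2}+\sum_{X\in{\cal F},\ |D(X)|\geq2}\big(w(X)-1\big),
\end{equation}
and every term on the right is nonnegative. In particular, $N\leq W+\omega/2$.
\end{Lemma}

\proof A codeword of Type 1 has weight $1/2$, so \eqref{slack} restates $W=L+\sum_{X\in\cal F}w(X)$. Let $X$ have Type 2, with $D(X)=\{[a],[2a]\}$. If $a\notin E$, then $2a\in S$ and $w(X)=1$. If $a\in E$, both classes weigh at least $1/2$. Now let $X$ have Type 3. If $p=1/3$, then $w(X)\geq3p=1$. If $p=1/4$, then $E$ has index $2$ and so contains an entry of every zero-sum triple, whence $w(X)\geq2p+1/2=1$. \qed

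Since $W=\frac12c(A)-(\frac12-p)\big(c(A\setminus E)-c(S)\big)$, formula \eqref{count} gives the following values, where $j=\iota(S)$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|l}
&p&c(A)&c(A\setminus E)&c(S)&W\\\hline
n\mbox{ odd}&1/4&v/2&v/4&v/8+j/2&7v/32+j/8\\
n\equiv2\md4&1/4&v/2+1&v/4&v/16+j/2&13v/64+1/2+j/8\\
n\equiv0\md4&1/3&v/2+1&3v/8&3v/32+j/2&13v/64+1/2+j/12
\end{array}
\end{equation}
In the first two rows, $j=0$ if $8\mid m$, and $j=1$ otherwise. In the last row, $j=0$, $2$ or $3$ according as $8$ divides both, one or neither of $m$ and $n$.

\subsection{Improved upper bound for two subclasses}

Let $4$ divide both $m$ and $n$. The classes in $A\setminus2A$, $S$ and $4A$ weigh $1/3$, $2/3$ and $1/2$, respectively. So a tight codeword uses one of the following:
\begin{enumerate}
\item[(T1)] three classes outside $2A$, necessarily one in each nontrivial coset of $2A$, because $A/2A\cong\Z_2\times\Z_2$;
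\item[(T2)] two classes $[a],[2a]$ with $a\notin2A$;
\item[(T3)] two distinct classes $[a],[2a]$ with $a\in4A$.
\end{enumerate}

\begin{Lemma}\label{sub1}
If $m,n\equiv4\md8$, $3\mid v$ and $\lambda_a=2$, then $N<(13v+48)/64$.
\end{Lemma}

\proof Here $W=(13v+48)/64$. If $N=W$, then by \eqref{slack} every nonzero class is used by a tight codeword. The class of an element of order $3$ lies in $4A$, so it is $[a]$ or $[2a]$ as in (T3). But $|4A|$ is odd, so $3a=0$ and $[a]=[2a]$, a contradiction. \qed

\begin{Lemma}\label{sub2}
If $m\equiv8\md{16}$, $n\equiv4\md8$ and $\lambda_a=2$, then $N\leq(13v-32)/64$.
\end{Lemma}

\proof Here $W-1/6=(13v+32)/64$ is an integer, so we need only exclude $N=W-1/6$. Assume this equality. All class weights are multiples of $1/6$ and exceed $1/6$. By \eqref{slack}, every nonzero class is used, one codeword $Z$ has weight $7/6$, and the others are tight.

The nontrivial cosets of $2A$ are $C_1=(1,0)+2A$, $C_2=(1,1)+2A$ and $C_3=(0,1)+2A$. The sets $2C_1,2C_2,2C_3$ are the cosets of $4A$ that make up $S$. Let $\delta_i(X)$ be the number of classes that $X$ uses in $C_i$ minus the number it uses in $2C_i$. By (T1)--(T3), $\delta_1(X)=\delta_2(X)=\delta_3(X)$ if $X$ is tight. Both involutions of $S$ lie in $2C_3$, so $\sum_{X\in\cal F}\delta_i(X)=c(C_i)-c(2C_i)$ equals $3v/32$ for $i=1,2$ and $3v/32-1$ for $i=3$. Therefore
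\begin{equation}\label{delta}
\delta_1(Z)=\delta_2(Z)=\delta_3(Z)+1.
\end{equation}

Consider the involution $z=(m/2,0)\in4A$. Any $a$ with $2a=z$ has first coordinate $\equiv2\md4$, so it lies in $2C_1\cup2C_2$ and not in $4A$. Hence $[z]$ cannot occur in (T3), and it is used by $Z$. The other classes of $Z$ weigh $2/3$ in total. Either they are two classes outside $2A$, which lie in the same $C_i$ as $z\in2A$, or there is just one, $[a]$ with $2a=z$. In the first case the values $\delta_i(Z)$ are $2,0,0$ in some order. In the second, $\delta_1(Z)\neq\delta_2(Z)$. Both contradict \eqref{delta}. \qed

\subsection{Sporadic values}

\begin{Lemma}\label{sp1}
If $(m,n)=(4,2)$, then $N\leq1$.
\end{Lemma}

\proof The nonzero classes are three involutions and two classes of elements of order $4$. Type 1 does not occur, and a codeword of Type 2 uses $[(2,0)]$ and one class of order $4$. So two codewords would have Types 2 and 3 and would use all five classes. The second would then come from a zero-sum triple consisting of two involutions and an element of order $4$, which is impossible. \qed

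\begin{Lemma}\label{sp2}
If $(m,n)=(12,3)$, then $N\leq7+\omega/2$.
\end{Lemma}

\proof Here $\omega\in\{0,4\}$ and $W=8$. There are nine classes of weight $1/4$, five of weight $3/4$ and four of weight $1/2$. The last four lie in $4A\cong\Z_3\times\Z_3$, so no codeword of Type 2 uses two of them. Suppose that $N=8+\omega/2$. By \eqref{slack}, all nonzero classes are used, $N_1=\omega$, and each codeword not of Type 1 has class weights $(\frac14,\frac34)$ or $(\frac14,\frac14,\frac12)$. There must be five of the first kind, and hence two of the second. This leaves $N_1=4-2=2\neq\omega$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main1}}

By symmetry, assume that every power of $2$ dividing $n$ also divides $m$.

In (B1) we have $c(A)\leq v/2$. In (B2) and (B3) we have $c(A)=v/2+1$, while $c(2A)$ is $v/8-1/2$ and $v/8$, respectively. So Lemma \ref{easy} gives these three rows.

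In (B4)--(B8) we have $4\mid m$, and we apply Lemma \ref{weight} with \eqref{table}. The values of $j$ in (B4), (B5), (B6) and (B8) are $0$, $1$, $1$ and $3$, which give the stated bounds. In (B7), $8\mid m$ and $n$ is even. Then $j=0$, as required, unless $n\equiv4\md8$. In that case $N\leq13v/64+\omega/2+2/3$. As $13v/64+\omega/2$ is a multiple of $1/2$ and $N$ is an integer, $2/3$ may be replaced by $1/2$.

In (B9) we have $m,n\equiv4\md8$ and $3\mid v$, and $(13v+48)/64$ is an integer, so Lemma \ref{sub1} applies. Rows (B10)--(B12) are Lemmas \ref{sub2}--\ref{sp2}. \qed

\section{Constructions}\label{con}

Let $m,n\equiv2\md4$. Then $A\cong V\times G$, where $V=\{0,e_1,e_2,e_3\}\cong\Z_2\times\Z_2$ and $G=\Z_{m/2}\times\Z_{n/2}$ has odd order $g=v/4$. Call a list of zero-sum triples in $G$ {\em admissible} if each class occurs at most twice among all their entries, except that $[0]$ may occur three times and, when $\lambda_a=3$, so may each class of elements of order $3$. For example, a partition of a subset of $G$ into zero-sum triples is admissible.

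\begin{Construction}\label{colour}{\rm (Colouring Construction)}
An admissible list of $t$ triples in $G$ yields an $(m,n,3,\lambda_a,1)$-{\rm OOSPC} with $t+(g-1)/2$ codewords.
\end{Construction}

\proof Form a bipartite multigraph by joining each triple to the classes of its entries, with one edge per entry. Colour the edges by Proposition \ref{konig}, and reorder each triple as $(x_1,x_2,x_3)$ so that $x_i$ has colour $i$. Take a codeword for the zero-sum triple
$$\big((e_1,x_1),\,(e_2,x_2),\,(e_3,x_3)\big)$$
in $V\times G$. These $t$ codewords have Type 3. The class $[(e_i,x)]=\{e_i\}\times[x]$ is used once by them if colour $i$ appears at $[x]$, and is unused otherwise.

For each of the $(g-1)/2$ nonzero classes $[x]$ of $G$, add one codeword $\{0,a,2a\}$ as follows. If some colour $i$ is missing at $[x]$, take $a=(e_i,x)$. This codeword has Type 2 and uses $[(e_i,x)]$ and $[(0,2x)]$. If no colour is missing, then $\lambda_a=3$ and $3x=0$; take $a=(0,x)$. This codeword uses only $[(0,2x)]$. Since doubling permutes the nonzero classes of $G$, no class is used twice. \qed

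The second construction is the standard inflation by a difference matrix with three rows (cf. \cite{Col}).

\begin{Construction}\label{lift}{\rm (Lifting Construction)}
Let $H$ be a subgroup of $G$, and let $(x,y,z)$ be a zero-sum triple whose entries lie in distinct cosets of $H$. Then the zero-sum triples
$$(x+h,\ y+h,\ z-2h),\qquad h\in H,$$
partition the union of these three cosets.
\end{Construction}

\proof As $|H|$ is odd, $h\mapsto-2h$ permutes $H$. \qed

\section{Determination of $\Theta(m,n,3,\lambda_a,1)$ for $m,n\equiv2\md4$}\label{exact}

\subsection{Admissible lists}

Partitions of groups of odd order into zero-sum sets were studied by Tannenbaum \cite{Tan} and Zeng \cite{Zen}. We need much less than their theorems and give the triples directly. Those in \eqref{interval} come from the usual three-row Kotzig array (cf. \cite{MW}), and those in \eqref{bose} follow Bose's construction of triple systems \cite{Bos}. Taking orbits of an automorphism of order $3$ is also a standard device.

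\begin{Lemma}\label{list1}
If $3\nmid g$, then $G$ has an admissible list of $\lfloor(g+2)/3\rfloor$ triples.
\end{Lemma}

\proof Let $d=\gcd(m/2,n/2)$ and $H=dG$. Then $G/H\cong\Z_d\times\Z_d$, and $H$ is cyclic, being a product of two cyclic groups of coprime orders. The map $\rho(x,y)=(y,-x-y)$ on $\Z_d\times\Z_d$ satisfies $1+\rho+\rho^2=0$ and $\rho^3=1$. It fixes only $0$, because $3\nmid d$. So its orbits partition the nonzero elements of $G/H$ into zero-sum triples. For each orbit choose representatives in $G$ with sum $0$, and apply Construction \ref{lift}. This partitions $G\setminus H$ into $(g-|H|)/3$ zero-sum triples.

It remains to find an admissible list of $\lfloor(|H|+2)/3\rfloor$ triples in $H$. If $|H|=1$, take $(0,0,0)$. Otherwise identify $H$ with $\Z_{6r+3+2s}$, where $r\geq0$ and $s\in\{1,2\}$, and take
\begin{equation}\label{interval}
(i,\ r+i,\ -r-2i),\quad1\leq i\leq r;\qquad(-i,\ 3r+1-i,\ 2i-3r-1),\quad0\leq i\leq r.
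\end{equation}
The first entries run through $-r,\dots,r$, the second through $r+1,\dots,3r+1$, and the third through $-3r-1,\dots,-r-1$. Exactly $s$ classes $[x]$ are left out, and for each we add $(0,x,-x)$. Now $[0]$ occurs $1+s\leq3$ times, every other class of $H$ occurs twice, and there are $2r+1+s=\lfloor(|H|+2)/3\rfloor$ triples. \qed

\begin{Lemma}\label{list2}
If $3\mid g$, then $G$ has an admissible list of $\lfloor(g+2+\omega)/3\rfloor$ triples.
\end{Lemma}

\proof For $\omega=0,1,4$ we need $g/3$, $g/3+1$ and $g/3+2$ triples, respectively. Choose a subgroup $H$ of index $3$, an element $u$ of order $3$, and an element $x\notin H$, taking $x=u$ if $u\notin H$. By Construction \ref{lift}, the $g/3$ triples
\begin{equation}\label{bose}
(x+h,\ -x+h,\ -2h),\qquad h\in H,
\end{equation}
partition $G$. This settles $\omega=0$.

Let $\omega\geq1$, so that $\lambda_a=3$. If $u\notin H$, replace $(u,-u,0)$ by $(u,u,u)$ and $(0,0,0)$. If $u\in H$, replace the three triples with $h\in\langle u\rangle$ by $(u,u,u)$ and the three triples $(x+h,-x-h,0)$, $h\in\langle u\rangle$. In both cases we gain one triple, $[0]$ and $[u]$ occur three times, and every other class occurs twice. This settles $\omega=1$. If $\omega=4$, choose $y\notin\langle u\rangle$ of order $3$ and also add $(y,y+u,y-u)$, which contains each of the other three classes of order $3$ once. \qed

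\subsection{Proof of Theorem \ref{main2}}

Note that $\omega=0$ if $3\nmid g$. Lemmas \ref{list1} and \ref{list2} and Construction \ref{colour} therefore give a code of size
$$\left\lfloor\frac{g+2+\omega}{3}\right\rfloor+\frac{g-1}{2}=\left\lfloor\frac{5g+1+2\omega}{6}\right\rfloor=\left\lfloor\frac{5v+4+8\omega}{24}\right\rfloor.$$
It is optimal by (B2), for which only Lemma \ref{easy} was needed. \qed

\begin{Example}
{\rm Let $(m,n)=(2,10)$, so $G\cong\Z_5$. Lemma \ref{list1} gives $(0,1,4)$ and $(0,2,3)$. One colouring reorders them as $(0,1,4)$ and $(2,0,3)$, with colour $1$ missing at $[1]$ and colour $2$ missing at $[2]$. The resulting optimal code in $V\times\Z_5$ is
$$\{0,(e_1,0),(e_3,1)\},\quad\{0,(e_1,2),(e_3,2)\},\quad\{0,(e_1,1),(0,2)\},\quad\{0,(e_2,2),(0,4)\}.$$}
\end{Example}

\section{Concluding remarks}\label{end}

It was conjectured in \cite{PFWW} that Theorem \ref{main1} is tight when $4\mid v$; exceptions with $v\in\{48,64\}$ are noted there. The count in Lemma \ref{easy} shows that there are infinitely many exceptions. Let $8$ divide both $m$ and $n$. For every $a\in A$, one of $a$ and $2a$ lies in $S\cup8A$. By \eqref{pair} and \eqref{count},
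$$N_1+N_2\leq c(S)+c(8A)\leq\frac{3v}{32}+\frac{v}{128}+1.$$
Adding $N_1+2N_2+3N_3\leq v/2+1$ and $N_1\leq\omega$, we obtain
$$\Theta(m,n,3,\lambda_a,1)\leq\frac{77v}{384}+\frac{2+\omega}{3}.$$
Since $13/64=78/384$, this is smaller than (B7) whenever $v>256$. We do not know the exact value of $\Theta(m,n,3,\lambda_a,1)$ in this range.

\begin{thebibliography}{99}

\bibitem{Bos}
R.C. Bose, On the construction of balanced incomplete block designs, {\it Ann. Eugenics}, Vol. 9 (1939), 353--399.

\bibitem{Col}
C.J. Colbourn, Difference matrices, in: {\it Handbook of Combinatorial Designs}, 2nd ed. (C.J. Colbourn and J.H. Dinitz, eds.), CRC Press, Boca Raton, 2007, 411--419.

\bibitem{JMJTT}
M. Jimbo, M. Mishima, S. Janiszewski, A.Y. Teymorian, and V.D. Tonchev, On conflict-avoiding codes of length $n=4m$ for three active users, {\it IEEE Trans. Inform. Theory}, Vol. 53 (2007), 2732--2742.

\bibitem{Kit}
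K. Kitayama, Novel spatial spread spectrum based fiber optic CDMA networks for image transmission, {\it IEEE J. Sel. Areas Commun.}, Vol. 12 (1994), 762--772.

\bibitem{Kon}
D. K\"onig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, {\it Math. Ann.}, Vol. 77 (1916), 453--465.

\bibitem{MW}
A.M. Marr and W.D. Wallis, {\it Magic Graphs}, 2nd ed., Birkh\"auser, New York, 2013.

\bibitem{PC}
R. Pan and Y. Chang, $(m,n,3,1)$ optical orthogonal signature pattern codes with maximum possible size, {\it IEEE Trans. Inform. Theory}, Vol. 61 (2015), 1139--1148.

\bibitem{PFWW}
R. Pan, T. Feng, L. Wang, and X. Wang, Optimal optical orthogonal signature pattern codes with weight three and cross-correlation constraint one, arXiv:1907.04588 (2019).

\bibitem{SK}
M. Sawa and S. Kageyama, Optimal optical orthogonal signature pattern codes of weight $3$, {\it Biometrical Letters}, Vol. 46 (2009), 89--102.

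\bibitem{Tan}
P. Tannenbaum, Partitions of abelian groups into sets with zero sums, {\it Congr. Numer.}, Vol. 33 (1981), 341--348.

\bibitem{YK}
G.C. Yang and W.C. Kwong, Two-dimensional spatial signature patterns, {\it IEEE Trans. Commun.}, Vol. 44 (1996), 184--191.

\bibitem{Zen}
X. Zeng, On zero-sum partitions of abelian groups, {\it Integers}, Vol. 15 (2015), Paper A44.

\end{thebibliography}
\end{document}
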